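\documentclass[10pt]{article}
\usepackage{fullpage,mathpazo,amsmath,amssymb,amsthm,tabularx,cite}
\newcommand{\PT}{\mathcal{PT}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\TL}{\mathcal{T\!L}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\allowdisplaybreaks[4]

\begin{document}

\begin{center}
{\Large\bf Optimal recognition of complex potentials from intensity data for $\PT$-symmetric saturable nonlinear Schr\"odinger equations}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\small{\bf Abstract.}
The modified physics-informed neural networks (mPINNs) of Song and Yan learn the complex potential $V+iW$ of the saturable nonlinear Schr\"odinger equation (SNLSE) from samples of the complex field. We prove, in dimensions $d\le3$, that the intensity of one beam with known launch phase is enough. Firstly, we obtain two-sided Lipschitz estimates for the nonlinear problem, with no smallness assumption. In a periodic window, the $L^2$ distance between two intensities controls exactly the $H^{-2}$ distance between the potentials, just as the complex field does. In an open medium the exact norms are $H^{-2}$ for $V$ and $H^{-5/2}$ for $W$, so discarding the phase costs half a derivative of the gain-and-loss distribution. Secondly, we propose intensity-only mPINNs. In the periodic window, their near-minimizers recover an $H^s$ potential from $N$ noisy intensity values with $L^2$ error $O(N^{-s/(2s+4+d)})$. No method has a better rate, even if it is also given samples of the complex field and boundary values of the potential. Finally, one beam cannot determine a potential depending on the propagation distance, but in the periodic window $2d+1$ explicit beams do.}

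\vspace{0.1in}\noindent{\it Keywords:} Complex potentials recognition, Saturable nonlinear Schr\"odinger equation, Physics-informed neural networks, Intensity data, Lipschitz stability, Minimax rate

\section{Introduction}

Media with balanced gain and loss are an optical realization of $\PT$ symmetry~\cite{BB}, and they support many kinds of solitons~\cite{Mus,KYZ}. When the nonlinear response saturates, a beam in such a medium obeys the SNLSE
\begin{equation}\label{nls}
i\psi_z+\Delta\psi+U(x)\psi+f(|\psi|^2)\psi=0,\qquad \psi(x,0)=\phi(x),\qquad f(\rho)=\frac{g\rho}{1+S\rho},
\end{equation}
where $z\in[0,Z]$ is the propagation distance, $x$ is the $d$-dimensional transverse variable, $g=\pm1$ and $S>0$. The potential $U=V+iW$ combines the refractive index $V$ and the gain-and-loss distribution $W$. It is $\PT$-symmetric when $U(-x)=\overline{U(x)}$.

Physics-informed neural networks (PINNs)~\cite{pinn} have been used to learn a few parameters of such potentials~\cite{ZY}. Song and Yan~\cite{SY} introduced the mPINNs, which learn the whole function $U$ in 1D and 2D, and they also treated $z$-dependent examples. Their loss needs the real and imaginary parts of $\psi$ inside the medium, together with boundary values of $U$. Their evidence is numerical and uses data without added noise. Rigorous results are available for related problems in which the solution itself is observed. The optimal rate $N^{-s/(2s+4+d)}$ is known for real potentials in linear elliptic and parabolic equations~\cite{Nickl,NGW,Kek}. Error bounds for neural networks are known for a parabolic potential~\cite{ZZ} and for finitely many parameters~\cite{AM}. Lipschitz stability from complex boundary data is known for the linear Schr\"odinger evolution~\cite{BP}.

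An optical detector, however, records only the intensity $\rho=|\psi|^2$. Phase retrieval by transport of intensity~\cite{Teague} assumes that the gain and loss are known. Yu, Paganin and Morgan~\cite{YPM} gave a procedure, tested on simulations, for inferring a Ginzburg--Landau equation from moduli. Maretzke and Hohage~\cite{MH} proved stability for linearized phase contrast imaging of a thin object. PINNs have also been trained on magnitudes in acoustics~\cite{Sch}. More recently, Pineau, Ramos and Taylor~\cite{PRT} proved that, for a given real potential in 1D, the intensity determines the solution up to a constant phase, and that this fails for $d\ge2$. We know of no stability estimate or convergence rate for recovering an unknown complex function $U$ in Eq.~(\ref{nls}) from intensities.

This paper has three novelties. The first is an exact description of the information in the intensity of one beam whose phase is prescribed at the input facet, for example a collimated beam (Theorem~\ref{stab}). The second is a version of the mPINNs that uses neither interior phases nor boundary values of $U$, and still attains the best rate possible with those data (Theorem~\ref{rate}). The third is the identification of general $z$-dependent complex potentials from three intensities in 1D and five in 2D (Theorem~\ref{zdep}). Symmetry of $U$ is allowed but never required. All results are analytical, and no numerical experiments are reported.

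Sec.~\ref{s2} presents the framework and states its convergence theorem. Sec.~\ref{s3} treats uniqueness and stability, and Sec.~\ref{s4} proves the convergence theorem. Potentials depending on $z$ are studied in Sec.~\ref{s5}. Sec.~\ref{s6} summarizes the results and their limits.

\section{The intensity-only mPINNs framework}\label{s2}

We fix the class of media and beams in Sec.~2.1, and describe the networks and their accuracy in Sec.~2.2.

\subsection{Potentials and launch fields}

Let $d\le3$, let $s\ge6$ be an integer, and let $X$ be $\T^d=(\R/2\pi\mathbb Z)^d$ or $\R^d$. The period $2\pi$ is chosen only for notation. We write $\|\cdot\|_t$ for the norm of $H^t(X)$ and $B_L=\{|x|<L\}$. The launch phase is a fixed smooth function $\chi$ with $|\chi|=1$. The intensity is observed on $Q=\Omega\times(0,Z)$ in one of two geometries.

\vspace{0.05in}{\it Case 1 (periodic window).}---Here $X=\Omega=\T^d$, $U_0=0$ and $\nu=0$. Adding a constant to $V$ does not change $\rho$, so we normalize $\int V\,dx=0$.

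\vspace{0.05in}{\it Case 2 (open medium).}---Here $X=\R^d$, $\Omega=B_{L+3}$ and $\nu=1/2$. The background $U_0$ is fixed, and is bounded together with all its derivatives. The potentials and launch fields being compared coincide outside $B_L$.

\vspace{0.05in}In both cases, $\cP(M)$ denotes the set of pairs $(U,\phi)$ with
\[
\|U-U_0\|_s+\|\phi\|_{s+2}\le M,\qquad \phi=\chi A\ \text{ and }\ A\ge1/M\ \text{ on }\Omega .
\]
The amplitude $A$ is unknown, and the beam may develop zeros and vortices for $z>0$. Case 1 is the geometry of the Fourier spectral method that generates the data in~\cite{SY}. It contains the $\PT$ lattices and the periodized Scarf-II potentials. Case 2 contains localized changes of either potential on the whole space.

Constants in $\lesssim$ and $\asymp$ depend only on $d,s,S,Z,M,L,\chi,U_0$ and on the numbers $\sigma,R$ below. We often use the product rule
\begin{equation}\label{prod}
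\|ab\|_t\lesssim\|a\|_{t'}\|b\|_t,\qquad t'\ge\max(2,|t|).
\end{equation}

\begin{lemma}\label{reg}
If $\|U-U_0\|_s+\|\phi\|_{s+2}\le M$, then Eq.~(\ref{nls}) has a unique solution in $C([0,Z];H^{s+2})$, and $\sup_z\|\partial_z^j\psi\|_{s+2-2j}\lesssim1$ for $0\le2j\le s+2$.
\end{lemma}

\begin{proof}
We use Kato's device of differentiating in $z$~\cite{Kato}. The map $F(\psi)=f(|\psi|^2)\psi$ is smooth on $\R^2$ with bounded derivative, and a local $H^s$ solution exists by contraction. Its derivative $\psi_z$ solves
\begin{equation}\label{lin}
(i\partial_z+\Delta+U+F'(\psi))\psi_z=0 .
\end{equation}
Gronwall's inequality bounds $\|\psi\|_0$ and $\|\psi_z\|_0$, so Eq.~(\ref{nls}) bounds $\psi$ in $H^2\subset L^\infty$. Moser's inequality $\|F(\psi)\|_s\le C(\|\psi\|_{L^\infty})\|\psi\|_s$ then bounds $\psi$ in $H^s$, and the solution extends to $[0,Z]$. Since $\psi_z(0)\in H^s$, Eq.~(\ref{lin}) bounds $\psi_z$ in $C([0,Z];H^s)$, and Eq.~(\ref{nls}) does the same for $\Delta\psi$. The cases $j\ge2$ follow by differentiating Eq.~(\ref{nls}) and using (\ref{prod}).
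\end{proof}

\subsection{The networks, the loss and the convergence theorem}

Consider Case 1. The data are
\[
Y_\ell=\rho(x_\ell,z_\ell)+\sigma\xi_\ell,\qquad \ell=1,\dots,N,
\]
where $\sigma>0$, the points are uniform in $Q$, the $\xi_\ell$ are standard normal, and all are independent.

Following a suggestion at the end of~\cite{SY}, the potential has its own subnetwork. Let $\hat V,\hat W,\hat A$ be real tanh networks with one hidden layer and inputs $(\cos x_j,\sin x_j)_{j\le d}$. Let $\hat B$ be a complex-valued network of the same kind with the extra input $z$. We put
\[
\hat U=\hat V+i\hat W,\qquad \hat\psi=\chi\hat A+z\hat B,\qquad
\cF=i\hat\psi_z+\Delta\hat\psi+\hat U\hat\psi+f(|\hat\psi|^2)\hat\psi .
\]
The loss has two equally weighted parts, evaluated at the same points:
\begin{equation}\label{loss}
\TL(\hat\psi,\hat U)=\frac1N\sum_{\ell=1}^N\big(|\hat\psi(x_\ell,z_\ell)|^2-Y_\ell\big)^2+\frac1N\sum_{\ell=1}^N|\cF(x_\ell,z_\ell)|^2 .
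\end{equation}

Unconstrained PINNs can overfit~\cite{DBB}, so we impose Sobolev bounds that do not depend on $N$. Put $s_*=\lfloor s/2\rfloor+1$. A pair $(\hat\psi,\hat U)$, given by networks or not, is called {\it admissible} if $(\hat U,\hat\psi(\cdot,0))\in\cP(2M)$ and
\begin{equation}\label{adm}
\sup_z\|\hat\psi\|_{s+2}+\|\hat\psi\|_{H^{s_*}(Q)}+\|\cF\|_{H^{s_*}(Q)}\le R .
\end{equation}
By Lemma~\ref{reg} we can fix $R$ so that all exact solutions with data in $\cP(2M)$ satisfy (\ref{adm}) with $R/2$. Table~\ref{tab} lists the steps of the method.

\begin{table}[h]
\centering
\caption{The intensity-only mPINNs for the SNLSE (\ref{nls}).}\label{tab}
\begin{tabularx}{\textwidth}{lX}
\hline\hline
Step & Instruction\\ \hline
1 & Launch one beam with phase $\chi$ and record $N$ intensity values;\\
2 & Form $\hat U$, $\hat\psi$ and the residual $\cF$ from the subnetworks;\\
3 & Minimize the loss (\ref{loss}) over admissible networks, to within $N^{-(2s+4)/(2s+4+d)}$;\\
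4 & Return the potential $\hat U$ and the complex field $\hat\psi$.\\
\hline\hline
\end{tabularx}
\end{table}

\begin{theorem}\label{rate}
In Case 1, let $s\ge3d+3$ and $\varepsilon_N=N^{-(s+2)/(2s+4+d)}$.

{\rm(a)} Let $(U,\phi)\in\cP(M)$, and let $(\hat\psi,\hat U)$ be any admissible pair depending measurably on the data. Denote its excess loss by $\Xi=\max\{\TL(\hat\psi,\hat U)-\TL(\psi,U),0\}$. Then
\begin{equation}\label{oracle}
\E\Big[\|\hat U-U\|_{-2}^2+\sup_z\|\hat\psi-\psi\|_0^2\Big]\lesssim\varepsilon_N^2+\E\,\Xi .
\end{equation}
In particular, if $\E\,\Xi\lesssim\varepsilon_N^2$, then
\begin{equation}\label{L2rate}
\E\|\hat U-U\|_0\lesssim N^{-s/(2s+4+d)} .
\end{equation}

{\rm(b)} For each $N$ there is a width, independent of $(U,\phi)\in\cP(M)$, such that the output of Table~\ref{tab} satisfies $\E\,\Xi\lesssim\varepsilon_N^2$ for this and every larger width.

{\rm(c)} The rate (\ref{L2rate}) is optimal for $V$ and for $W$ separately, even with more data. Let $\phi$ be known, with $(0,\phi)\in\cP(M/2)$. Suppose that $\re\psi$ and $\im\psi$ are also observed at the sample points, with independent Gaussian noise of variance $\sigma^2$. Then all estimators satisfy
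\[
\sup_U\E\|\hat V-V\|_0\gtrsim N^{-s/(2s+4+d)},\qquad \sup_U\E\|\hat W-W\|_0\gtrsim N^{-s/(2s+4+d)} .
\]
The suprema run over the $\PT$-symmetric $U$ with $(U,\phi)\in\cP(M)$ that vanish near the boundary of $[-\pi,\pi]^d$.
\end{theorem}

\section{Complex potentials recognition from the intensity of one beam}\label{s3}

In Sec.~3.1 we prove uniqueness and show why the launch phase is needed. In Sec.~3.2 we state the stability theorem. Its proof occupies Secs.~3.3 and 3.4. For two pairs $(U_j,\phi_j)$, $j=1,2$, we write $\delta V=V_2-V_1$ and $\delta W=W_2-W_1$.

\subsection{Uniqueness and its limits}

The first result adapts the argument of Runge and Gross~\cite{RG} from real to complex potentials. It needs no support condition, so it applies directly to Scarf-II and periodic potentials on $\R^d$.

\begin{proposition}\label{uniq}
Let $U_j-U_0\in H^s$ and $\phi_j=\chi|\phi_j|\in H^{s+2}$, with $\phi_1\ne0$ almost everywhere. If $\rho_1=\rho_2$ on $X\times[0,Z]$, then $\delta W=0$ and $\delta V$ is constant.
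\end{proposition}

\begin{proof}
For the current $J=\im(\bar\psi\nabla\psi)$, Eq.~(\ref{nls}) gives
\[
\rho_z=-2\nabla\cdot J-2W\rho,\qquad J_z=\rho\nabla V-2WJ+\mathcal G[\psi],
\]
where $\mathcal G[\psi]$ depends only on $\psi(\cdot,z)$. The hypotheses give $\phi_1=\phi_2=:\phi$. Comparing $\rho_z$ at $z=0$ yields $\delta W=0$. Comparing $\rho_{zz}$ then yields $\nabla\cdot(|\phi|^2\nabla\delta V)=0$. Testing with $\zeta^2\delta V$, for a real cutoff $\zeta$, we get
\[
\int\zeta^2|\phi|^2|\nabla\delta V|^2\le4\int|\phi|^2(\delta V)^2|\nabla\zeta|^2 .
\]
Take $\zeta=1$ on $\T^d$, and expanding cutoffs on $\R^d$. It follows that $\nabla\delta V=0$.
\end{proof}

If $\psi$ solves Eq.~(\ref{nls}) and $\theta(x,z)$ is real, then $\tilde\psi=e^{i\theta}\psi$ has the same intensity. Where $\psi\ne0$, substitution shows that it solves the equation with a potential $\tilde U$ exactly when
\begin{equation}\label{gauge}
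\tilde U-U=\theta_z-i\Delta\theta-i\Big(\frac{\nabla\psi}{\psi}+\frac{\nabla\tilde\psi}{\tilde\psi}\Big)\cdot\nabla\theta .
\end{equation}
In particular $\tilde W-W=-\rho^{-1}\nabla\cdot(\rho\nabla\theta)$. Multiplying by $\rho\theta$ and integrating shows that $\tilde W\ne W$ whenever $\theta$ is compactly supported in $\{\psi\ne0\}$ and $\nabla\theta\not\equiv0$.

\vspace{0.05in}\noindent{\bf Remark.} {\it The launch phase cannot simply be left unknown. For a zero-free stationary soliton $\psi=\phi(x)e^{i\mu z}$, the choices $\theta=\theta(x)$ in (\ref{gauge}) give infinitely many $z$-independent potentials with the same intensity. If $U$ and $\phi$ are $\PT$-symmetric and $\theta$ is odd, all of them are $\PT$-symmetric.}

\subsection{Two-sided Lipschitz stability}

\begin{theorem}\label{stab}
Let $(U_j,\phi_j)\in\cP(M)$, $j=1,2$, in Case 1 $(\nu=0)$ or Case 2 $(\nu=1/2)$. Then
\begin{align}
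\|\rho_2-\rho_1\|_{L^2(Q)}&\asymp\|\delta V\|_{-2}+\|\delta W\|_{-2-\nu}+\|\phi_2-\phi_1\|_{-\nu},\label{main1}\\
\|\psi_2-\psi_1\|_{L^2(Q)}&\asymp\|\delta V\|_{-2}+\|\delta W\|_{-2}+\|\phi_2-\phi_1\|_{-\nu}.\label{main2}
\end{align}
\end{theorem}

Since the estimates are two-sided, the norms cannot be improved. In Case 1 they give $\|\psi_2-\psi_1\|_{L^2(Q)}\asymp\|\rho_2-\rho_1\|_{L^2(Q)}$, which is Lipschitz phase retrieval in an unknown non-Hermitian medium.

The following picture guides the proof. A change of the potential at a large wave number $k$ produces a static response and a radiating wave, both of size $|k|^{-2}$. To leading order, the static response to $\delta W$ is a pure phase, so $\delta W$ is seen through the radiation. This radiation stays in a periodic window, but it leaves an open one after a distance of order $1/|k|$.

\subsection{Estimates for free propagation}

Put $\Lambda=(1-\Delta)^{-1}$. If $(i\partial_z+\Delta)w=G$ and $w(0)=0$, then $(i\partial_z+\Delta)(w+\Lambda G)=\Lambda(G+iG_z)$. Hence
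\begin{equation}\label{duh}
\sup_z\|w\|_t\lesssim\sup_z\big(\|G\|_{t-2}+\|G_z\|_{t-2}\big).
\end{equation}
We also have, for every $T>0$,
\begin{equation}\label{smooth}
\|e^{iz\Delta}w\|_{L^2(\Omega\times(0,T))}\le C_T\|w\|_{-\nu}.
\end{equation}
This is unitarity in Case 1, and the local smoothing theorem~\cite{CS} in Case 2.

In Case 1 let $\zeta=\zeta_0=1$. In Case 2 take cutoffs with values in $[0,1]$ such that $\zeta\in C_c^\infty(\Omega)$ equals $1$ on $B_{L+2}$, and $\zeta_0\in C_c^\infty(B_{L+1})$ equals $1$ near $\overline{B_L}$. Define
\[
[y]_\tau^2=\tau^{2\nu-1}\int_0^\infty e^{-2z/\tau}\|\zeta y(z)\|_0^2\,dz .
\]
From now on, only constants written $C_\tau$ depend on $\tau$.

\begin{lemma}\label{free}
Let $w\in L^2(X)$ and $y=e^{iz\Delta}w$.

{\rm(a)} For $0<\tau\le2$ we have $[y]_\tau\lesssim\|w\|_{-\nu}$.

{\rm(b)} Let $\|a\|_2\le M$ and $|a|\ge1/M$ on $\Omega$. In Case 2, let $w$ be supported in $B_{L+1}$. Then there is $c>0$ such that, for $0<\tau\le1$,
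\[
[\re(\bar ay)]_\tau^2\ge c\|w\|_{-\nu}^2-C_\tau\|w\|_{-1}^2 .
\]
\end{lemma}

\begin{proof}
In Case 1, $[y]_\tau^2=\|w\|_0^2/2$. In Case 2, part (a) follows by summing (\ref{smooth}) over unit intervals.

For (b) we use $2(\re\bar ay)^2=|ay|^2+\re(\bar a^2y^2)$. In this proof a hat denotes the Fourier transform, and frequency integrals are sums in Case 1. The contribution of $\bar a^2y^2$ is at most a constant times
\[
\tau^{2\nu-1}\iint\frac{|\widehat{\zeta^2\bar a^2}(-k-l)|\,|\hat w(k)|\,|\hat w(l)|}{|2/\tau+i(|k|^2+|l|^2)|}\,dk\,dl\le C_\tau\|w\|_{-1}^2 .
\]
Indeed, the denominator is $\gtrsim(1+|k|)(1+|l|)$, and $\zeta^2\bar a^2\in H^2$ has an integrable Fourier transform, so Young's inequality applies. It remains to prove, in Case 2, that
\begin{equation}\label{obs}
[y]_\tau^2\ge c\|w\|_{-1/2}^2-C_\tau\|w\|_{-1}^2 .
\end{equation}

Let $\gamma=1/\tau\ge1$ and $y_\lambda=\int_0^\infty e^{-\gamma z+i\lambda z}y(z)\,dz$ for $\lambda\in\R$. Then
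\[
(\gamma-i\lambda-i\Delta)y_\lambda=w,\qquad 2\pi[y]_\tau^2=\int_\R\|\zeta y_\lambda\|_0^2\,d\lambda,
\]
\[
I(\lambda):=\re\int w\bar y_\lambda\,dx=\int\frac{\gamma|\hat w(k)|^2\,dk}{\gamma^2+(|k|^2-\lambda)^2}.
\]
Choose a real $\zeta_1\in C_c^\infty(B_{L+2})$ equal to $1$ near $\overline{B_{L+1}}$. Testing the equation with $\zeta_1\bar y_\lambda$ gives
\[
I(\lambda)=\gamma\int\zeta_1|y_\lambda|^2-\im\int\bar y_\lambda\nabla\zeta_1\cdot\nabla y_\lambda .
\]
Outside $\overline{B_{L+1}}$ we have $\Delta y_\lambda=-(\lambda+i\gamma)y_\lambda$. Test this with $\zeta_2^2\bar y_\lambda$, where $\zeta_2$ is a real cutoff in $B_{L+2}\setminus\overline{B_{L+1}}$ equal to $1$ on the support of $\nabla\zeta_1$. The real part gives $\|\zeta_2\nabla y_\lambda\|_0^2\lesssim(1+|\lambda|)\|\zeta y_\lambda\|_0^2$. Therefore
\[
I(\lambda)\lesssim(\gamma+|\lambda|^{1/2})\|\zeta y_\lambda\|_0^2 .
\]
Divide by $\gamma+|\lambda|^{1/2}$ and integrate in $\lambda$. For each $k$, keep only the range $|\lambda-|k|^2|\le\gamma$, where $|\lambda|^{1/2}\le|k|+\gamma$. We obtain
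\[
[y]_\tau^2\gtrsim\int\frac{|\hat w|^2\,dk}{2\gamma+|k|}\ge\int\Big(\frac1{1+|k|}-\frac{2\gamma}{(1+|k|)^2}\Big)|\hat w|^2\,dk,
\]
which is (\ref{obs}).
\end{proof}

\subsection{Proof of Theorem~\ref{stab}}

{\it Step 1: an exact linear equation.} Put
\[
u=\psi_2-\psi_1,\quad m=\tfrac12(\psi_1+\psi_2),\quad q=U_2-U_1,\quad h=\rho_2-\rho_1=2\re(\bar mu),
\]
\[
P=\tfrac12\big(U_1+U_2+f(\rho_1)+f(\rho_2)\big),\qquad \kappa=\frac{g}{(1+S\rho_1)(1+S\rho_2)} .
\]
Since $f(\rho_2)-f(\rho_1)=\kappa h$, subtracting and averaging the two equations gives
\begin{align}
iu_z+\Delta u+Pu+\kappa mh+qm&=0,\label{equ}\\
im_z+\Delta m+Pm&=-\tfrac14(q+\kappa h)u.\label{eqm}
\end{align}
On $\Omega$ we have $u(0)=\chi b$ and $m(0)=\chi A_*$. Here $b=A_2-A_1$ is real (and extended by zero in Case 2), and $A_*=(A_1+A_2)/2\ge1/M$. Set
\[
D=\|h\|_{L^2(Q)},\qquad E_t=\|q\|_{-2-t}+\|u(0)\|_{-t}\quad(0\le t\le1),\qquad E=E_\nu .
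\]
Then (\ref{main1}) says that $D\asymp\|\delta V\|_{-2}+E$.

In Duhamel's formula for (\ref{equ}), we apply (\ref{duh}) to the source $qm$ and (\ref{prod}) to the other terms. This gives $\|u(z)\|_{-t}\lesssim E_t+\int_0^z\|u\|_{-t}\,dz'$. Gronwall's inequality proves the case $j=0$ of
\begin{equation}\label{apriori}
\sup_z\big(\|\partial_z^ju\|_{-t-2j}+\|\partial_z^jh\|_{-t-2j}\big)\lesssim E_t,\qquad j=0,1,2,3 .
\end{equation}
The other cases follow successively from (\ref{equ}) and its $z$-derivatives. All products are covered by (\ref{prod}) and Lemma~\ref{reg}, because $\partial_z^jm$ is bounded in $H^{8-2j}$ and $P-U_0$ is bounded in $H^6$.

\vspace{0.05in}{\it Step 2: static and radiating parts.} Let $r=\zeta_0\Lambda q$ and $v=u-mr$. Since $\zeta_0q=q$,
\begin{equation}\label{qr}
q+\Delta r=r+2\nabla\zeta_0\cdot\nabla\Lambda q+(\Delta\zeta_0)\Lambda q,\qquad\text{so}\qquad\|q+\Delta r\|_{-2}\lesssim E_1 .
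\end{equation}
By (\ref{equ}), $(i\partial_z+\Delta)v=G_1+G_2$, where
\[
G_1=-m(q+\Delta r)-2\nabla m\cdot\nabla r-(im_z+\Delta m)r,\qquad G_2=-Pu-\kappa mh .
\]
From (\ref{apriori}) and (\ref{qr}) we get, uniformly in $z$,
\begin{equation}\label{G}
\|G_1\|_{-2}+\|\partial_zG_1\|_{-2}\lesssim E_1,\qquad\|r\|_{-t}+\|v\|_{-t}+\|G_2\|_{-t}\lesssim E_t .
\end{equation}
Write $v=y+v_1+v_2$, with $y=e^{iz\Delta}v(0)$ and $v_j=-i\int_0^ze^{i(z-z')\Delta}G_j(z')\,dz'$. By (\ref{duh}), $\sup_z\|v_1\|_0\lesssim E_1\le E$. By (\ref{smooth}) and Minkowski's inequality, $y$ and $v_2$ are $O(E)$ in $L^2(Q)$. The upper bounds for the left sides of (\ref{main1}) and (\ref{main2}) now follow from
\begin{equation}\label{split}
u=mr+v,\qquad \tfrac12h=|m|^2\re r+\re(\bar mv),\qquad\re r=\zeta_0\Lambda\,\delta V .
\end{equation}

\vspace{0.05in}{\it Step 3: high frequencies of $\delta V$.} The equation for $v$ can be written as $v=\Lambda(v+iv_z-G_1-G_2)$. Integrating by parts in $z$ and using (\ref{G}) with $t=1$, we find
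\[
\Big\|\int_0^Z\bar mv\,dz\Big\|_0\lesssim E_1 .
\]
Moreover $\int_0^Z|m|^2dz\gtrsim1$ on $\Omega$, since $|m(0)|\ge1/M$ there and $m_z$ is bounded. Integrating the expressions for $h$ and $\bar mu$ from (\ref{split}) over $z$ therefore gives
\begin{equation}\label{rer}
\|\re r\|_0\lesssim D+E_1,\qquad\|r\|_0\lesssim\|u\|_{L^2(Q)}+E_1 .
\end{equation}

\vspace{0.05in}{\it Step 4: high frequencies of $\delta W$ and of the launch field.} Extend $h,v_1,v_2$ by zero for $z>Z$. For all $z>0$ we have the pointwise bound
\[
|\re(\overline{m(0)}\,y)|\lesssim|h|+|\re r|+|v_1|+|v_2|+z|y| .
\]
For $z\le Z$ this follows from (\ref{split}) and $|m(z)-m(0)|\lesssim z$. For $z>Z$ the last term suffices.

Let $0<\tau\le1$. The first three terms have $[\,\cdot\,]_\tau$ at most $C_\tau(D+E_1)$. Lemma~\ref{free}(a), Minkowski's inequality and $ze^{-z/\tau}\lesssim\tau e^{-z/(2\tau)}$ give
\[
[v_2]_\tau\lesssim\int_0^Ze^{-z'/\tau}\|G_2(z')\|_{-\nu}\,dz'\lesssim\tau E,\qquad[zy]_\tau\lesssim\tau[y]_{2\tau}\lesssim\tau E .
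\]
In Case 2, $v(0)$ is supported in $B_{L+1}$. Thus Lemma~\ref{free}(b) with $a=m(0)$ yields
\[
\|v(0)\|_{-\nu}\le C_\tau(D+E_1)+C\tau E .
\]
The real and imaginary parts of $\bar\chi v(0)$ are $b-A_*\re r$ and $-A_*\im r$. Hence $\|b\|_{-\nu}+\|r\|_{-\nu}\lesssim\|v(0)\|_{-\nu}+\|\re r\|_0$. With (\ref{qr}) and (\ref{rer}), this gives $E\le C_\tau(D+E_1)+C\tau E$. Fixing $\tau$ small, and using (\ref{qr}) and (\ref{rer}) again, we conclude that
\begin{equation}\label{high}
\|\delta V\|_{-2}+E\lesssim D+E_1 .
\end{equation}

\vspace{0.05in}{\it Step 5: low frequencies.} Call a quantity {\it negligible} if, for every $\epsilon>0$, it is at most $\epsilon E+C_\epsilon D$, with $C_\epsilon$ uniform over the class. We show that $E_1$ is negligible.

By (\ref{apriori}), $\zeta h$ differs from its quadratic Taylor polynomial at $z=0$ by $O(z^3E)$ in $H^{-7}$. A quadratic polynomial $\sum p_jz^j$ with values in a Hilbert space satisfies $t^j\|p_j\|\lesssim t^{-1/2}\|\sum p_jz^j\|_{L^2(0,t)}$, by scaling. Thus
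\[
\|\zeta\partial_z^jh(0)\|_{-7}\lesssim t^{-5/2}D+tE,\qquad j\le2,\quad0<t\le\min(1,Z),
\]
and these norms are negligible. The factor $\zeta$ can be dropped, since in Case 2 Eq.~(\ref{equ}) shows that $\partial_z^ju(0)$ and $\partial_z^jh(0)$ are supported in $\overline{B_L}$. As $\nu<1$, we have $\|w\|_{-2j-1}\le\epsilon\|w\|_{-2j-\nu}+C_\epsilon\|w\|_{-7}$. Together with (\ref{apriori}), this shows that
\begin{equation}\label{neg}
\|h(0)\|_{-1},\quad\|h_z(0)\|_{-3},\quad\|h_{zz}(0)\|_{-5}\quad\text{are negligible.}
\end{equation}

In the rest of this step all functions are taken at $z=0$, and $w\approx_tw'$ means that $\|w-w'\|_{-t}$ is negligible. First, $h=2A_*b$ gives $u\approx_10$. Next, (\ref{equ}) gives $u_z\approx_3iqm$, so $h_z\approx_3-2A_*^2\,\delta W$. Hence $\delta W\approx_30$ and $u_z\approx_3im\,\delta V$. Differentiating (\ref{equ}) now gives
\[
u_{zz}\approx_5-(\Delta+P)(m\,\delta V)+im_z\,\delta V .
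\]
Since $\delta V$ is real, it follows that
\[
\tfrac12h_{zz}=\re(\bar m_{zz}u+2\bar m_zu_z+\bar mu_{zz})\approx_5-\nabla\cdot(A_*^2\nabla\delta V)-\delta V\,\re\big(\bar m(im_z+\Delta m+Pm)\big).
\]
By (\ref{eqm}), the last term is the real part of $u$ times a function bounded in $H^s$, so it is negligible in $H^{-1}$. By (\ref{neg}), $\nabla\cdot(A_*^2\nabla\delta V)\approx_50$.

Given $w\in H^3$, solve $\nabla\cdot(A_*^2\nabla\varphi)=w$ in $\Omega$. In Case 1 we first subtract the mean of $w$, which is harmless because $\int\delta V=0$, and we take $\varphi$ of mean zero. In Case 2 we impose $\varphi=0$ on $\partial\Omega$. Elliptic regularity gives $\|\zeta\varphi\|_5\lesssim\|w\|_3$, and
\[
\int w\,\delta V=\int\zeta\varphi\,\nabla\cdot(A_*^2\nabla\delta V).
\]
Hence $\delta V\approx_30$, and $E_1$ is negligible.

Taking $\epsilon$ small in (\ref{high}) proves (\ref{main1}). Finally, $E\lesssim D\lesssim\|u\|_{L^2(Q)}$, so (\ref{qr}) and (\ref{rer}) give $\|q\|_{-2}\lesssim\|u\|_{L^2(Q)}$. This completes the proof of (\ref{main2}). \qed

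\section{Convergence and optimality of the intensity-only mPINNs}\label{s4}

This section proves Theorem~\ref{rate}. Sec.~4.1 gives a deterministic error bound, and Secs.~4.2--4.4 treat parts (a)--(c). We write $\|\cdot\|$ for the $L^2$ norm under the uniform probability measure on $Q$, and $\|\cdot\|_{\rm emp}$, $\langle\cdot,\cdot\rangle_{\rm emp}$ for the empirical norm and inner product.

\subsection{An a posteriori error bound}

For an admissible pair, put $h=|\hat\psi|^2-\rho$ and $\cE^2=\|h\|^2+\|\cF\|^2$. Note that $\cE\lesssim1$. Let $\tilde\psi$ be the exact solution with data $(\hat U,\hat\psi(\cdot,0))$, and let $y=\hat\psi-\tilde\psi$. Then $y(0)=0$ and
\[
(i\partial_z+\Delta)y=\cF-\hat Uy-F(\hat\psi)+F(\tilde\psi).
\]
Since $F$ is Lipschitz, Gronwall's inequality gives
\begin{equation}\label{defect}
\sup_z\|y\|_0+\|(i\partial_z+\Delta)y\|\lesssim\|\cF\| .
\end{equation}
Hence $\||\tilde\psi|^2-\rho\|\lesssim\cE$. Theorem~\ref{stab} and (\ref{apriori}), applied in $\cP(2M)$, now yield
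\begin{equation}\label{post}
\|\hat U-U\|_{-2}+\sup_z\|\hat\psi-\psi\|_0\lesssim\cE .
\end{equation}

\subsection{Influence of sampling and noise}

We use the standard localization method for least squares~\cite{vdG}. The point specific to our problem is Step 2, where the residual reduces the effective dimension of the trial fields to $d$. We may assume that $N$ is large.

\vspace{0.05in}{\it Step 1: sampling.} Divide $Q$ into $K^{d+1}\asymp N/\ln^2N$ congruent boxes. Let $\Pi$ be the orthogonal projection onto piecewise polynomials of degree less than $s_*$. Since $s_*>3(d+1)/2$, the Bramble--Hilbert lemma gives
\begin{equation}\label{BH}
\|w-\Pi w\|_{L^\infty}\lesssim K^{-s_*+(d+1)/2}\|w\|_{H^{s_*}(Q)}\lesssim N^{-1}\|w\|_{H^{s_*}(Q)} .
\end{equation}
By (\ref{adm}), $h$ and $\cF$ are bounded in the algebra $H^{s_*}(Q)$.

We use the following result~\cite[Theorem 1]{CDL}. If a space has an orthonormal basis $e_1,\dots,e_n$ with $\sum_j|e_j|^2\le B$, then $\frac12\|w\|^2\le\|w\|_{\rm emp}^2\le\frac32\|w\|^2$ on this space with probability at least $1-2ne^{-cN/B}$, where $c>0$ is absolute. For the range of $\Pi$ we have $n,B\lesssim K^{d+1}$. The exceptional event thus has probability $O(1/N)$ and contributes $O(1/N)$ to $\E\cE^2$. We condition on sample points outside it.

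The definition of $\Xi$ gives $\|h\|_{\rm emp}^2+\|\cF\|_{\rm emp}^2\le2\sigma\langle\xi,h\rangle_{\rm emp}+\Xi$. With (\ref{BH}), this implies
\begin{equation}\label{basic}
\cE^2\lesssim|\mathbb G(h)|+\Xi+N^{-1}(1+\|\xi\|_{\rm emp}),\qquad\mathbb G(h):=\langle\xi,\Pi h\rangle_{\rm emp} .
\end{equation}
The increments of the Gaussian process $\mathbb G$ have standard deviation $\lesssim N^{-1/2}\|h-h'\|$.

\vspace{0.05in}{\it Step 2: local entropy.} Let $p=d/(s+2)<1$, and let $\mathcal H(t)$ be the set of functions $h$ arising from admissible pairs with $\cE\le t$. Let $\mathcal N(\delta,t)$ be its covering number by $L^2$ balls of radius $\delta$. We claim that
\begin{equation}\label{ent}
\ln\mathcal N(\delta,t)\lesssim\delta^{-p}\,\frac t\delta\,\ln\frac{2t}\delta,\qquad0<\delta\le t\lesssim1 .
\end{equation}
Admissible fields are uniformly bounded, so it suffices to cover the two summands of $\hat\psi=\tilde\psi+y$.

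A bounded set of $H^{a+s+2}(\T^d)$ has $\delta$-entropy $O(\delta^{-p})$ in $H^a(\T^d)$~\cite[Sec.~4.3]{GN}. We use this with $a=-2$ for $\hat U$ and $a=0$ for $\hat\psi(\cdot,0)$. By (\ref{apriori}), the set of all $\tilde\psi$ has entropy $O(\delta^{-p})$.

For the second summand, apply the isometry $y\mapsto w=e^{-iz\Delta}y$. By (\ref{defect}), (\ref{adm}) and Lemma~\ref{reg},
\[
\|w\|+\|w_z\|\lesssim t,\qquad\sup_z\|w\|_{s+2}\lesssim1 .
\]
Expand $w$ in the functions $e^{ik\cdot x}\cos(\pi jz/Z)$. Keeping only $|k|\le C\delta^{-1/(s+2)}$ and $j\le Ct/\delta$ changes $w$ by at most $\delta/2$. The truncation lies in a ball of radius $O(t)$ in a space of dimension $O(\delta^{-p}t/\delta)$. The volume bound for coverings of this ball proves (\ref{ent}).

\vspace{0.05in}{\it Step 3: localization.} We have $0\in\mathcal H(t)$ and $N^{-1/2}=\varepsilon_N^{1+p/2}$. Dudley's entropy bound and Gaussian concentration~\cite[Secs.~2.3 and 2.5]{GN} give
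\[
\Big(\E\sup_{\mathcal H(t)}|\mathbb G|^2\Big)^{1/2}\lesssim N^{-1/2}\Big(t+\int_0^t\sqrt{\ln\mathcal N(\delta,t)}\,d\delta\Big)\lesssim\varepsilon_N^{1+p/2}t^{1-p/2}.
\]
The integral converges because $p<1$. Let $T$ be the supremum of $|\mathbb G(h)|/(\cE+\varepsilon_N)$ over all admissible pairs. Splitting at the levels $t=2^j\varepsilon_N$, we obtain
\[
(\E T^2)^{1/2}\lesssim\sum_{j\ge0}2^{-jp/2}\varepsilon_N\lesssim\varepsilon_N .
\]
By (\ref{basic}) and Young's inequality, $\cE^2\lesssim T^2+\varepsilon_N^2+\Xi+N^{-1}(1+\|\xi\|_{\rm emp})$. Taking expectations and using (\ref{post}) proves (\ref{oracle}). Since $\|\hat U-U\|_s\le3M$, interpolation gives $\|\hat U-U\|_0\lesssim\|\hat U-U\|_{-2}^{s/(s+2)}$, and Jensen's inequality gives (\ref{L2rate}). This proves part (a). \qed

\subsection{Influence of the network width}

Mollify $U$ and $A$ with a positive kernel. For a narrow kernel the new data lie in $\cP(3M/2)$, and their solution $\psi'$ is smooth by Lemma~\ref{reg}. By (\ref{apriori}) and interpolation, $|\psi'|^2\to\rho$ uniformly as the kernel shrinks.

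The mollified $V,W,A$ and the function $(\psi'-\psi'(\cdot,0))/z$ extend to smooth functions of the network inputs. Networks with one hidden tanh layer are dense in $C^k$ on compact sets for every $k$~\cite[Theorem 4.1]{Pinkus}. Approximating in $C^{s+2}$, and adjusting a bias so that $\int\hat V=0$, we obtain an admissible network with $\|h\|_{L^\infty}+\|\cF\|_{L^\infty}\le1/N$.

The intensities arising from $\cP(M)$ form a precompact subset of $C(\overline Q)$. Therefore finitely many such networks serve all of them with error $2/N$. Take the largest of their widths. At this or any larger width, some admissible network has excess loss $O(N^{-1}(1+\|\xi\|_{\rm emp}))$. The output of Table~\ref{tab} then satisfies $\E\,\Xi\lesssim\varepsilon_N^2+N^{-1}\lesssim\varepsilon_N^2$. This proves part (b). \qed

\subsection{Comparison with methods that use the phase}

Fix a real nonzero $\beta\in C_c^\infty((0,1)^d)$ and let $K=8\lceil N^{1/(2s+4+d)}\rceil$. Divide $[1,2]^d$ into $K^d$ cubes with lower corners $a_j$. For $\omega\in\{0,1\}^{K^d}$ put
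\[
w_\omega(x)=cK^{-s}\sum_j\omega_j(\Delta\beta)(K(x-a_j)).
\]
Take $U_\omega(x)=w_\omega(x)+w_\omega(-x)$ for the bound on $V$, and $U_\omega(x)=i[w_\omega(x)-w_\omega(-x)]$ for the bound on $W$. These potentials are $\PT$-symmetric, have mean zero and vanish near the boundary. They satisfy $\|U_\omega\|_s\lesssim c$, so they belong to the class for small $c$. Each is the Laplacian of a function of size $O(cK^{-s-2})$, so $\|U_\omega\|_{-2}\lesssim cK^{-s-2}$.

By (\ref{apriori}), the Kullback--Leibler divergence of the full data under $U_\omega$ from the full data under the zero potential is
\[
\frac N{2\sigma^2}\big(\|\psi_\omega-\psi_0\|^2+\|\rho_\omega-\rho_0\|^2\big)\lesssim c^2NK^{-2s-4}\le c^2K^d .
\]
The Varshamov--Gilbert lemma gives at least $2^{K^d/8}$ words which, together with $\omega=0$, differ pairwise in at least $K^d/8$ places. The corresponding potentials are separated by $\gtrsim cK^{-s}$ in $L^2$. For small $c$, the divergences are at most $\frac1{16}\ln2^{K^d/8}$. Under these two conditions, every estimator errs by at least half the separation, with probability bounded below, for one of the potentials~\cite[Lemma 2.9 and Theorem 2.5]{Tsy}. This proves part (c). \qed

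\section{Potentials dependent on the propagation distance $z$}\label{s5}

Now let $U=U(x,z)$ on $\T^d\times[0,Z]$. One beam is no longer enough, even if its launch field is fully known. Indeed, take $\theta$ in (\ref{gauge}) supported in a small ball where $z>0$ and $\psi\ne0$. This changes $W$ but neither the launch field nor the intensity.

We therefore use several beams, launched separately. For a positive integer $n$, let $k=(n,n^2,\dots,n^d)$ and consider the $2d+1$ launch fields
\begin{equation}\label{beams}
\phi_0=n^{-1}e^{ik\cdot x},\qquad\phi_{j,\omega}=\phi_0\big(1+\tfrac12\omega e^{ix_j}\big),\qquad j=1,\dots,d,\quad\omega\in\{1,i\}.
\end{equation}

\begin{theorem}\label{zdep}
For all $M,Z>0$ there is $n_0$ such that the following holds for $n\ge n_0$. Let $U$ and $\tilde U$ have norm at most $M$ in $C^1([0,Z];H^s(\T^d))$. If each of the beams (\ref{beams}) has the same intensity on $\T^d\times[0,Z]$ for both potentials, then $\tilde W=W$ and $\tilde V-V$ depends only on $z$.
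\end{theorem}

The remaining ambiguity is unavoidable, since a real function of $z$ changes only the overall phase. The proof eliminates the potential by comparing solutions, an idea used for elliptic equations with complex data by Bal and Uhlmann~\cite{BU}. Here the unknown phase differences turn out to satisfy a parabolic system.

\begin{proof}
{\it Step 1: averaging.} Write each beam as $\psi=n^{-1}e^{ik\cdot x-i|k|^2z}\Phi(x-2kz,z)$. Then
\[
i\Phi_z+\Delta\Phi+U(x+2kz,z)\Phi+f(n^{-2}|\Phi|^2)\Phi=0,
\]
and $\Phi(\cdot,0)$ does not depend on $n$. Translation preserves $\|U\|_s$, and the nonlinear term is $O(n^{-2})$ on bounded sets of $H^s$. By Gronwall's inequality and a continuity argument, for large $n$ the solution exists on $[0,Z]$ and $\|\Phi\|_s+\|\Phi_z\|_{s-2}\lesssim1$.

Let $\langle U\rangle(z)$ be the mean of $U$ over $\T^d$. We claim that, uniformly in $U$ as $n\to\infty$,
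\begin{equation}\label{avg}
\Phi-\exp\Big(i\int_0^z\langle U\rangle\,dz'\Big)e^{iz\Delta}\Phi(\cdot,0)\to0\quad\text{in }C([0,Z];C^1).
\end{equation}
Take any sequence $U_n$ in the class. By the Arzel\`a--Ascoli theorem, along a subsequence $\Phi_n$ converges in $C([0,Z];H^{s-1})$, and $\langle U_n\rangle$ converges uniformly to some $a(z)$. For $l\in\mathbb Z^d\setminus\{0\}$, the $l$-th Fourier coefficient of $U_n(x+2kz,z)$ is $e^{2il\cdot kz}$ times a function bounded in $C^1[0,Z]$. Since $|l\cdot k|\to\infty$, it tends weakly to zero. Thus the translated potentials converge weakly in $L^2(Q)$ to $a(z)$, and the limit of $\Phi_n$ solves $i\Phi_z+\Delta\Phi+a(z)\Phi=0$. This proves (\ref{avg}).

Consequently, for large $n$ none of the beams vanishes, and uniformly
\begin{equation}\label{ratio}
\frac{\nabla\psi_{j,\omega}}{\psi_{j,\omega}}-\frac{\nabla\psi_0}{\psi_0}=c_\omega(x_j-2k_jz-z)\,\mathbf e_j+o(1),\qquad c_\omega(t)=\frac{i\omega e^{it}}{2+\omega e^{it}},
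\end{equation}
where $\mathbf e_j$ is the $j$-th coordinate vector. We have $|c_\omega|\ge1/3$, and $c_i/c_1=i(2+e^{it})/(2+ie^{it})$ has argument in $[\pi/6,5\pi/6]$. Hence
\begin{equation}\label{det}
\im(\bar c_1c_i)\ge1/18 .
\end{equation}

{\it Step 2: equations for the phases.} Fix such a large $n$ and number the beams $l=0,\dots,2d$. The intensities and launch fields agree, so $\tilde\psi_l=e^{i\theta_l}\psi_l$ with $\theta_l$ real, periodic and zero at $z=0$. Put $\Gamma_l=\nabla\psi_l/\psi_l+\nabla\tilde\psi_l/\tilde\psi_l$. By (\ref{gauge}),
\begin{equation}\label{phases}
\tilde V-V=\partial_z\theta_l+\im\Gamma_l\cdot\nabla\theta_l,\qquad W-\tilde W=\Delta\theta_l+\re\Gamma_l\cdot\nabla\theta_l .
\end{equation}
Let $\eta=(\theta_l-\theta_0)_{l=1}^{2d}$. Let $\mathsf A,\mathsf B$ be the real $2d\times d$ matrices such that $\mathsf A+i\mathsf B$ has rows $\Gamma_l-\Gamma_0$. Subtracting the equations with $l=0$ gives
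\begin{equation}\label{eta}
\eta_z+\mathsf B\nabla\theta_0=O(|\nabla\eta|),\qquad\Delta\eta+\mathsf A\nabla\theta_0=O(|\nabla\eta|).
\end{equation}
Apply (\ref{ratio}) to both potentials. After a permutation of columns, the square matrix $(\mathsf A\ \mathsf B)$ is within $o(1)$ of a block diagonal matrix whose $2\times2$ blocks have determinants $4\im(\bar c_1c_i)$. By (\ref{det}), it is invertible everywhere on $\overline Q$. Since $s\ge6$, its entries are $C^1$ in $z$ and $C^2$ in $x$.

{\it Step 3: a parabolic energy estimate.} Write $\eta=\mathsf A\alpha+\mathsf B\beta$ with $\alpha,\beta\in\R^d$. Let $\cR$ denote any term bounded pointwise by $C(|\alpha|+|\beta|+|\nabla\alpha|+|\nabla\beta|)$. Then (\ref{eta}) becomes
\[
\mathsf A\alpha_z+\mathsf B(\beta_z+\nabla\theta_0)=\cR,\qquad\mathsf A(\Delta\alpha+\nabla\theta_0)+\mathsf B\Delta\beta=\cR .
\]
Inverting $(\mathsf A\ \mathsf B)$ and eliminating $\nabla\theta_0$, we get $\alpha_z=\cR$, $\Delta\beta=\cR$ and $\beta_z=\Delta\alpha+\cR$. For $\vartheta=\alpha+\beta$ these imply
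\[
\vartheta_z=\Delta\vartheta+\cR,\qquad\beta_z=\Delta\beta+\Delta\vartheta+\cR .
\]
Pair the two equations with $(1-\Delta)\vartheta$ and $(1-\Delta)\beta$. The energy $I=\|\vartheta\|_1^2+\|\beta\|_1^2$ satisfies
\[
\tfrac12I'\le-\tfrac12\big(\|\Delta\vartheta\|_0^2+\|\Delta\beta\|_0^2\big)+CI^{1/2}\big(\|\Delta\vartheta\|_0+\|\Delta\beta\|_0\big)+CI\le C'I .
\]
Since $I(0)=0$, we have $\eta=0$. Then (\ref{eta}) gives $\mathsf A\nabla\theta_0=0$, so $\nabla\theta_0=0$. By (\ref{phases}), $\tilde W=W$ and $\tilde V-V=\theta_0'(z)$.
\end{proof}

\section{Conclusions and discussions}\label{s6}

We have shown that complex potentials of the SNLSE can be recognized without measuring the phase inside the medium. In a periodic window, the intensity of one beam with known launch phase is equivalent to the complex field, up to constants. The intensity-only mPINNs attain the rate $N^{-s/(2s+4+d)}$ with no logarithmic loss, and no method using noisy samples of the kind required in~\cite{SY} has a better rate. In an open medium, the phase is worth exactly half a derivative of $W$ and nothing for $V$. For $z$-dependent potentials one beam fails, while $2d+1$ beams suffice over any finite distance.

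Several questions are left open. Theorem~\ref{rate} concerns near-minimizers of the constrained loss. It does not show that Adam or L-BFGS finds them, and it does not quantify the required width. The statistical theorem is proved only for the periodic window. Theorem~\ref{stab} suggests the slower rate $N^{-s/(2s+5+d)}$ for $W$ in an open medium, which we have not proved. Finally, Theorem~\ref{zdep} gives uniqueness only, with weak and strongly tilted beams, and we do not know whether $2d+1$ is the smallest possible number.

\end{document}
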